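\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Burn}{\mathscr{B}}
\newcommand{\cube}{\underline{2}}
\newcommand{\Nat}{\underline{\mathbb{N}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hT}{\widehat{\mathcal{T}}}
\newcommand{\FKh}{F_{\mathit{Kh}}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\ev}[1]{\langle #1\rangle}
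\newcommand{\wt}{\widetilde}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Tot}{\mathsf{Tot}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\cofib}{cofib}

\begin{document}

\title{Basepoints and the Khovanov functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Khovanov functor from the cube to the Burnside category is a link invariant up to stable equivalence. We extend this theorem to the functor together with the actions of any number of basepoints. The extended functor is preserved by every isotopy that satisfies a parity condition, and the condition cannot be weakened. The reason is that sliding a basepoint under a strand has no effect, while sliding it over a strand twists its action by the Hopf map.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology is the cohomology of a spectrum~\cite{LS14,HKK16,LLS20}, and Lawson, Lipshitz and Sarkar showed that this spectrum comes from a combinatorial invariant. They attach to an $n$-crossing diagram $K$ a $2$-functor
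\[
\FKh(K)\colon\cube^n\to\Burn
\]
from the cube to the Burnside category. Their main theorem says that its stable equivalence class depends only on the link, and likewise for the reduced functor of a link with one basepoint~\cite[Theorem~1]{LLS17}. Here we extend that theorem to any number of basepoints, keeping track of how they act.

On Khovanov homology, each basepoint acts by an operator of square zero. Hedden and Ni proved that over $\F_2$ the resulting module is a link invariant and detects unlinks~\cite{HN13}; see also~\cite{BLS17}. Lipshitz and Sarkar proved invariance on the chain level for two basepoints, and showed that the module detects split links~\cite{LS22}. For spectra, invariance is known for one basepoint~\cite[Proposition~9.3]{LLS20}. The tangle theory of~\cite{LLS23,LLS22} allows several basepoints, but only Reidemeister moves that avoid them. That suffices for one basepoint, since a strand can be sent the other way around the sphere. It does not suffice for two.

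Basepoints $\pp=(p_1,\dots,p_m)$ extend the Khovanov functor to a \emph{dotted functor}
\[
\FKh(K,\pp)\colon\cube^n\times\Nat^m\to\Burn
\]
(Sections~\ref{sec:dotted} and~\ref{sec:kh}). Its realization $\X(K,\pp)$ is a module over $\HH^{\wedge m}$, where $\HH=\Sph[x]/(x^2)$. One would like the dotted functor to be an invariant of the pointed link. This is false, and we determine how it fails. Given an isotopy of a link with components $L_1,\dots,L_\ell$, let $\nu_{ij}\in\F_2$ count the times that $p_i$ slides over $L_j$. Call the isotopy \emph{balanced} if, for each $j$, this parity is the same for all basepoints that are not on $L_j$. With a checkerboard convention for signs, our main results are the following (Theorems~\ref{thm:main} and~\ref{thm:sharp}).
\begin{enumerate}[leftmargin=*]
\item A balanced isotopy preserves the stable equivalence class of the dotted functor. Every isotopy is balanced if $m\le1$, or for a two-component link with one basepoint on each component. The case $m\le 1$ contains the theorem of~\cite{LLS17}.
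\item For every unbalanced matrix $\nu$, there are a link and an isotopy with that matrix which change the dotted functor, and even the module $\X(K,\pp)$.
\item If every component has a basepoint, then $\X(K,\pp)$ is a link invariant up to automorphisms of $\HH^{\wedge m}$ that are the identity on homology.
\item For a ring spectrum $\Lambda$, the module $\Lambda\wedge\X(K,\pp)$ is an invariant of all pointed links if and only if the Hopf map $\eta$ is divisible by $2$ in $\pi_1\Lambda$.
\end{enumerate}
The dotted functor is a strictly finer invariant than the unreduced and reduced functors together (Example~\ref{ex:trees}).

All four statements come from one formula. Under Koszul duality, the action of $p_i$ becomes an operator $\xi_i$ of degree $-1$. An isotopy replaces it by
\[
\xi_i+\eta\sum_j\nu_{ij}\,u_j\,\xi_i^2,
\]
where $u_j$ is the action of a point on $L_j$ (Proposition~\ref{prop:formula}). We prove this by a computation at a single crossing (Section~\ref{sec:crossing}). The difference between the two strands of the crossing comes from the ladybug matching.

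The closest earlier negative result is due to Stoffregen and Willis~\cite{SW24}. They show that the topological Hochschild homology of a tangle spectrum is not an invariant of links in $S^1\times S^2$. Their example has two strands, so it already points to a failure for two basepoints. We also borrow several ideas. Sliding a basepoint by means of the reversed saddle is the method of~\cite{HN13}, and Koszul duality for basepoint actions appears in~\cite{LS22}. Section~\ref{sec:surfaces} combines Bar-Natan's dotted cobordisms~\cite{Bar05} with the Hu--Kriz--Kriz description of the Khovanov functor~\cite{HKK16}; for related constructions see~\cite{LLS22,DGLM24}. Invariance under moves that avoid the basepoints is taken from~\cite{LLS17,LS14}.

\section{Dotted functors}\label{sec:dotted}

Let $\Burn$ be the $2$-category of finite sets, finite correspondences and bijections of correspondences. We write $+$ for the disjoint union of correspondences. The cube $\cube^n$ is the poset of subsets of $\{1,\dots,n\}$, with an arrow from each set to each of its subsets. Let $\Nat^m$ be the category with one object whose endomorphisms are the monomials in $x_1,\dots,x_m$. Functors to $2$-categories preserve composition up to coherent isomorphism. Spectra and modules form $\infty$-categories, and their limits and colimits are homotopy limits and colimits.

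\begin{definition}
A \emph{dotted functor} is a functor $F\colon\cube^n\times\Nat^m\to\Burn$, with a \emph{weight} in $\frac12\Z$ for each element of each $F(v)$. We require that the arrows of the cube preserve weight, that each $x_i$ raise it by one, and that each $F(x_i^2)$ be empty.

A natural transformation is a dotted functor on $\cube^{n+1}$, viewed as a map between two opposite faces. As in~\cite[Definition~5.9]{LLS17}, we allow formal suspensions $\Sigma^rF$, and \emph{stable equivalence} is generated by two moves:
\begin{enumerate}[leftmargin=*]
\item natural transformations that induce quasi-isomorphisms of the total complexes $\Tot$ of the underlying cubes;
\item extension by the empty set along a face inclusion, with the compensating suspension.
\end{enumerate}
\end{definition}

For a finite set $A$, let $\Fin/A$ be the groupoid of finite sets over $A$. Group completing it gives a functor from $\Burn$ to spectra that preserves sums. By the Barratt--Priddy--Quillen theorem, $A$ goes to a wedge of copies of $\Sph$ indexed by $A$, and the transposition of a two-element set represents $\eta\in\pi_1\Sph$. The \emph{realization} $|F|$ is the total cofiber of the resulting cube of spectra. It agrees with the realization in~\cite{LLS17}, by~\cite[Theorem~3]{LLS20}, and its homology is that of $\Tot(F)$.

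From now on spectra are graded by weight, and $\{k\}$ raises weights by $k$. Let $\HH=\Sph\vee\Sph\{1\}$ be the suspension spectrum of the pointed monoid $\{0,1,x\}$ with $x^2=0$. The empty correspondence has no nontrivial automorphisms, so a dotted functor carries an action of $m$ commuting copies of this monoid. Hence $|F|$ is an $\HH^{\wedge m}$-module. The next proposition will let us turn equivalences of modules into stable equivalences.

\begin{proposition}\label{prop:descent}
Two suspensions of dotted functors are stably equivalent if and only if their realizations are equivalent as graded $\HH^{\wedge m}$-modules.
\end{proposition}

\begin{proof}
A stable equivalence gives a zigzag of module maps that are homology isomorphisms of finite spectra. This proves one direction.

For the converse, fix an upper bound $w_0$ for the weights in the two functors. Let $\mathcal A$ be the $2$-category of dotted functors on $\cube^0$ with weights at most $w_0$, so that our functors are cubes in $\mathcal A$. Let $P_w\in\mathcal A$ be the set of square-free monomials, with $1$ in weight $w$ and with the monomials of weight above $w_0$ removed. The groupoid of maps $P_w\to A$ is $\Fin/A_w$. Similarly, $|P_w|$ is free on one generator among modules with weights at most $w_0$.

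\emph{Step 1: diagrams on posets.} Let $D\colon I\to\mathcal A$ be a diagram on a finite poset, and let $|D|$ be the colimit of its realizations. Define a cube $\square D$ whose vertices are the subsets of $I$. It sends a nonempty chain to the value of $D$ at its least element, and every other subset to $\varnothing$. Up to one suspension, $\Tot(\square D)$ is the usual complex computing $H_*|D|$. Suppose that $D'$ extends $D$ to a poset containing $I$ as a full subposet. Then $\square D$ is a face of $\square D'$ and includes into it. So these cubes are stably equivalent whenever $|D|\to|D'|$ is an equivalence.

Call $D$ \emph{connected} if, for every $w$, the colimit of the $\Fin/D(i)_w$ in $E_\infty$-spaces is connected. That colimit then agrees with its group completion $\Omega^\infty|D|_w$.

Now let $F$ be a cube in $\mathcal A$. After a face inclusion, $F(v)=\varnothing$ for $|v|\le1$. Let $D$ be the restriction of $F$ to the poset $I$ of nonempty vertices. Then $|F|\simeq\Sigma|D|$, and $D$ is connected because every element of $I$ maps to a singleton.

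To compare $F$ with $\square D$, consider the cube with vertices $(v,\gamma)$, where $v\subset\{1,\dots,n\}$ and $\gamma\subset I$. Give it the value $F(v)$ if $\gamma$ is empty. Give it the value $F(z)$ if $\gamma$ is a chain with largest set $z$, all of whose members contain $v$. All other values are empty. Both $F$ and $\square D$ include into this cube as faces. Filter the three total complexes by $z$, taking $z=v$ when $\gamma$ is empty. The graded pieces are $\Z\langle F(z)\rangle$ tensored with the relative simplicial chains of the simplex $(\Delta^z,\partial\Delta^z)$, of its barycentric subdivision, and of the standard prism between the two. So both inclusions are quasi-isomorphisms.

\emph{Step 2: attaching a cell.} Let $D$ be connected and let $\alpha\in\pi_k|D|_w$, with $k\ge1$. We claim that $D$ has a connected extension $D'$ with
\[
|D'|\simeq\cofib\bigl(\alpha\colon\Sigma^k|P_w|\to|D|\bigr)
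\]
under $|D|$. We use a form of Thomason's description of colimits of symmetric monoidal categories~\cite{Tho82}.

Let $I^\amalg$ be the category of finite tuples in $I$, obtained by freely adjoining finite coproducts. Extend $D$ to $D^\amalg\colon I^\amalg\to\mathcal A$ by taking sums. This is a left Kan extension, so it does not change the colimit. The category $I^\amalg$ is sifted, and sifted colimits of $E_\infty$-spaces are computed in spaces. Hence $\Omega^\infty|D|_w$ is the nerve of the category of pairs consisting of an object $i\in I^\amalg$ and a map $P_w\to D^\amalg(i)$. By simplicial approximation, $\alpha$ is represented by a functor to this category from the face poset $T$ of a triangulated $k$-sphere. That is, we have a functor $\phi\colon T\to I^\amalg$ and a map from the constant diagram $P_w$ to $D^\amalg\phi$.

Let $\wt T$ be the poset of pairs $(t,s)$, where $t\in T$ and $s$ is a position in the tuple $\phi(t)$. Consider the zigzag of posets
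\[
I\longleftarrow\wt T\longrightarrow T\xleftarrow{\ =\ }T\longrightarrow *.
\]
They carry the diagrams $D$, the pullback of $D$, $D^\amalg\phi$, $P_w$ and $P_w$. These assemble to a diagram $D'$ on the Grothendieck construction of the zigzag, which is a finite poset. The second arrow induces an equivalence of colimits, because $D^\amalg\phi$ is the left Kan extension along it. So $|D'|$ is the pushout of
\[
|D|\longleftarrow T_+\wedge|P_w|\longrightarrow|P_w|,
\]
which is the required cofiber. The same pushout formula holds in $E_\infty$-spaces. Since $T$ is connected, so is $D'$.

\emph{Step 3: comparison.} By Step 1 we may assume that the two functors have the same formal suspension and are $\square D_1$ and $\square D_2$, with $D_1,D_2$ connected and $|D_1|\simeq|D_2|=X$. Let $D$ be the disjoint union of $D_1$ and $D_2$, and let $Z$ be the fiber of the fold map $|D|\to X$. Each $Z_w$ is a finite spectrum with cells in positive dimensions.

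Take the least $w$ with $Z_w\ne0$. Apply Step 2 to the image in $|D|$ of a bottom cell of $Z_w$. The map to $X$ extends over $|D'|$, and the new fiber is the cofiber of $\Sigma^k|P_w|\to Z$. It has one cell fewer in weight $w$, and new cells only in higher weights and positive dimensions. Weights are bounded by $w_0$, so after finitely many steps the fiber vanishes. The final diagram extends both $D_1$ and $D_2$, and both inclusions are equivalences on colimits. Step 1 finishes the proof.
\end{proof}

\section{Modules}\label{sec:modules}

Let $\mathcal E$ be a presentable stable $\infty$-category tensored over graded spectra. Write $\Hom(M,M')_k$ for the spectrum of maps that raise weight by $k$. We will use three elementary facts.

\begin{enumerate}[label=(M-\arabic*),leftmargin=*]
\item\label{M:two} Let $\mathbb A$ be a ring spectrum with nonnegative integer weights and $\mathbb A_0=\Sph$. A module concentrated in weights $w$ and $w+1$ is the same as a map $\mathbb A_1\wedge M_w\to M_{w+1}$. So it is determined by its homology module if $\mathbb A_1$ is a wedge of copies of $\Sph$ and $M$ is a wedge of spheres of one dimension.

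\item\label{M:sigma} For an $\HH$-module $M$ in $\mathcal E$, define $\sigma M$ by the fiber sequence
\[
\sigma M\{1\}\xrightarrow{\ \iota\ }\HH\wedge M\xrightarrow{\ \mu\ }M,
\]
where $\mu$ is the action. Projection onto the summand $x\wedge M$ identifies the underlying object of $\sigma M$ with $M$. The element $x$ then acts by $-x$.

\item\label{M:coinduced} The dual of $\HH$ is the free module $\HH\{-1\}$. So the same projection identifies module maps $M'\{1\}\to\HH\wedge M$ with maps $M'\to M$ of underlying objects.
\end{enumerate}

Let $\DD=\End_\HH(\Sph)$. The \emph{reduction} of an $\HH$-module $M$ is the $\DD$-module $\wt M=\Sph\wedge_\HH M$.

\begin{lemma}\label{lem:koszul}
The ring $\DD$ is the free associative ring spectrum on a class $\xi$ of degree $-1$ and weight $-1$. Reduction is fully faithful, and its right adjoint preserves colimits.
\end{lemma}

\begin{proof}
By the bar construction, $\DD_{-k}$ is a sphere of dimension $-k$. The homology ring of $\DD$ is $\operatorname{Ext}_{\Z[x]/(x^2)}(\Z,\Z)=\Z[\xi]$. This proves the first claim.

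The $\DD$-module $\Sph$ is the cofiber of multiplication by $\xi$, so the right adjoint $\Hom_\DD(\Sph,-)$ preserves colimits. The unit of the adjunction is therefore obtained by smashing $M$ over $\HH$ with the map $\HH\to\End_\DD(\Sph)$. This is a map of finite spectra. It is a homology isomorphism, by the Koszul duality between $\Z[x]/(x^2)$ and $\Z[\xi]$.
\end{proof}

Thus an $\HH$-module is determined up to equivalence by the pair $(\wt M,\xi)$, taken up to isomorphism in the homotopy category of $\mathcal E$. Reducing in each variable gives a fully faithful functor from $\HH^{\wedge m}$-modules to $\DD^{\wedge m}$-modules.

Let $R=\Sph[u_1,\dots,u_\ell]$ be the commutative monoid ring with each $u_j$ in weight one. Given a matrix $\nu\in\F_2^{m\times\ell}$, the substitution
\begin{equation}\label{eq:twist}
\xi_i\longmapsto\xi_i+\eta\sum_j\nu_{ij}u_j\xi_i^2
\end{equation}
defines an $R$-algebra endomorphism of $\DD\wedge R$ for each $i$. Their smash product over $R$ is an endomorphism of $\DD^{\wedge m}\wedge R$. Let $\Theta_\nu$ denote restriction of modules along it.

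\begin{lemma}\label{lem:twist}
Let $N$ be a $\DD^{\wedge m}\wedge R$-module on which every $u_j^2$ is a null module endomorphism. Then $\Theta_\nu N$ has the same property, and $\Theta_{\nu'}\Theta_\nu N\simeq\Theta_{\nu+\nu'}N$. If $\Lambda$ is a ring spectrum with $\eta\in2\pi_1\Lambda$, then $\Lambda\wedge\Theta_\nu N\simeq\Lambda\wedge N$ as modules over $\Lambda\wedge\DD^{\wedge m}\wedge R$.
\end{lemma}

\begin{proof}
The first claim holds because $\Theta_\nu$ is $R$-linear. Different rows of $\nu$ act on different smash factors, so we may consider a single row. We then regard $N$ as an object with an operator $\xi$ in the homotopy category of modules over the other factors.

Put $u=\sum_j\nu_{ij}u_j$. Since $2\eta=0$, we have $\eta u^2=0$ on $N$, and so $(\xi+\eta u\xi^2)^2=\xi^2$. Hence successive twists add.

For the last claim we may now take $u=u_j$. Write $\eta=2y$. Right multiplication by $y$ on $\Lambda$ anticommutes with $\xi$. So $1+yu\xi$ is invertible, with inverse $1-yu\xi$, and it conjugates $\xi$ to $\xi+2yu\xi^2$.
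\end{proof}

\section{Surfaces}\label{sec:surfaces}

We need a local version of the Khovanov functor in which neck cutting is a bijection. Fix a sign $\kappa=\pm1$, to be chosen in Lemma~\ref{lem:agree}.

\begin{definition}
For a closed surface $W\subset S^3$ carrying finitely many dots, let $\ev W$ be the product over its components $T$ of the following sets.
\begin{enumerate}[leftmargin=*]
\item If $T$ is a sphere with one dot, take a point.
\item If $T$ is a torus with no dots, let $U$ and $U'$ be the two components of $S^3\setminus T$. Take the two-element set of pairs of generators of $H_1(U)\cong\Z$ and $H_1(U')\cong\Z$ that have linking number $\kappa$.
\item Otherwise, take the empty set.
\end{enumerate}
\end{definition}

Let $\delta$ be a disk with $\delta\cap W=\partial\delta$, missing the dots. Let $W^+$ and $W^-$ be obtained by surgery along $\delta$, with a new dot on one or the other copy of $\delta$. We define a \emph{cutting bijection}
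\[
\ev W\cong\ev{W^+}\amalg\ev{W^-}.
\]
Both sides are empty unless the component $T$ containing $\partial\delta$ is of type (1) or (2). If $\partial\delta$ separates $T$, the surgery produces an undotted sphere, which must receive the new dot. The other new component has the same type as $T$. If it is a torus, it shares a punctured torus with $T$, and push-offs of curves in that subsurface identify the two sets. If $\partial\delta$ does not separate $T$, the position of the new dot co-orients $\delta$. It thereby selects the generator of $H_1(U)$ that meets $\delta$ positively, where $U$ is the side containing $\delta$.

\begin{lemma}
Cutting bijections along disjoint disks commute.
\end{lemma}

\begin{proof}
We may assume that both boundaries lie on one undotted torus, since otherwise the cuts affect different factors or sets with at most one element. If both curves separate, both orders use the same subsurface of genus one. If exactly one separates, both orders use the co-orientation of the other. If neither separates, the curves are parallel, so the disks lie on the same side. After both cuts, each of the two spheres must have one dot. Hence the two co-orientations are parallel and select the same generator.
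\end{proof}

Now let $W$ be a dotted surface properly embedded in a ball, and let $y$ be a set of boundary circles. Close $W$ with disjoint disks in the complementary ball, put a dot on each disk bounded by a circle of $y$, and evaluate. Call the result $\ev{W,y}$. It is canonically independent of the disks, because any two choices are isotopic and the first homology of the closed surface is carried by $W$.

Suppose a sphere transverse to a closed surface $W$ divides $S^3$ into balls $Y$ and $Y'$. Cutting repeatedly along innermost disks of the sphere gives
\begin{equation}\label{eq:cut}
\ev W\cong\coprod_y\ \ev{W\cap Y,y}\times\ev{W\cap Y',y^c}.
\end{equation}
Two innermost disks are disjoint unless they share the last remaining circle. That circle is separating, and either disk gives the same bijection. So~\eqref{eq:cut} does not depend on the order of the cuts, and cuts along disjoint spheres commute.

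A \emph{sum of surfaces} in a ball is a finite family $(W_i)$ with a common boundary. An \emph{isomorphism} of sums consists of bijections between the sets $\coprod_i\ev{W_i,y}$, one for each $y$. Isotopies give isomorphisms. By~\eqref{eq:cut}, an isomorphism extends to any larger ball when a fixed surface is attached outside. These extensions are transitive, commute for disjoint balls, and are compatible with isotopies. Call a sum \emph{simple} if each of the sets $\coprod_i\ev{W_i,y}$ has at most one element. There is at most one isomorphism between two simple sums.

\begin{definition}
Let $Q$ be a disk with $2k$ marked boundary points. The $2$-category $\T(Q)$ has as objects the formal sums of weight-shifted crossingless tangles in $Q$. Its morphisms are matrices of sums of dotted cobordisms in $Q\times[0,1]$, and its $2$-morphisms are isomorphisms of sums. Before shifts, a cobordism $W$ with $d$ dots has weight $d+(k-\chi(W))/2$.
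\end{definition}

Composition is by stacking. The interchange law is the commutation of extensions from disjoint balls. The associators come from reparametrizations of $[0,1]$, which form a contractible space. Inserting disks into the holes of a crossingless planar tangle gives functors
\[
\T(Q_1)\times\dots\times\T(Q_r)\to\T(Q)
\]
that preserve sums in each variable.

If $Q$ has no marked points, there is a functor $\T(Q)\to\Burn$. It sends a collection of circles to the set of ways of labeling each circle as dotted or undotted. It sends a cobordism $W$ to the correspondence whose fibers are the sets $\ev{W,y}$, where $y$ consists of the dotted incoming circles and the undotted outgoing circles. Compatibility with composition is given by~\eqref{eq:cut} at the middle level.

Finally, let $\hT(Q)$ be the category of sum-preserving functors from $\T(Q)^{\mathrm{op}}$ to spectra. A sum-preserving functor from $\T(Q)$ to a presentable stable category extends to a colimit-preserving functor on $\hT(Q)$. Mapping spectra in $\hT(Q)$ between objects of $\T(Q)$ are the group completions of the morphism groupoids; compare~\cite{GGN15}. So the mapping spectrum between two crossingless tangles is a wedge of copies of $\Sph$. There is one copy for each way of placing at most one dot on each disk of a disk system spanning the common boundary. Weight shifts make $\hT(Q)$ tensored over graded spectra.

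\section{The dotted Khovanov functor}\label{sec:kh}

Let $K$ be an oriented diagram in the plane, with basepoints $\pp=(p_1,\dots,p_m)$ on its edges. Choose small disks around the crossings and the basepoints. At a crossing, the saddle from the $1$-resolution to the $0$-resolution defines a functor $\cube\to\T(Q)$. At a basepoint, the dotted strip defines a functor $\Nat\to\T(Q)$ that sends $x^2$ to an empty sum.

\begin{definition}
The \emph{dotted Khovanov functor} $\FKh(K,\pp)$ is obtained by gluing these functors and passing to $\Burn$. Its weight is half the quantum grading. We include the formal suspension $\Sigma^{-n_-}$ in the notation, where $n_-$ is the number of negative crossings.
\end{definition}

On vertices, $x_i$ puts a dot on the circle through $p_i$, and is empty if that circle is already dotted.

\begin{lemma}\label{lem:agree}
For one choice of $\kappa$, the underlying cube of $\FKh(K,\pp)$ is the Khovanov functor of~\cite{LLS17}.
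\end{lemma}

\begin{proof}
The vertices and edges agree, with dotted and undotted circles corresponding to the labels $x_+$ and $x_-$. A functor on a cube is determined by its vertices, edges and squares~\cite[Proposition~4.3]{LLS17}. There is a choice only in a ladybug square, where one circle splits and then merges along both paths.

Along either path, the two middle labelings are the two co-orientations of a compressing curve on a torus. The curves for the two paths meet once, so they compress to opposite sides. Hence changing $\kappa$ changes the matching. Our matching is invariant under isotopies of the configuration in $S^2$, and all ladybug configurations are isotopic. So it is always the right matching for one value of $\kappa$, and always the left matching for the other.
\end{proof}

We fix this $\kappa$. In the conventions of~\cite[Section~6]{LLS17}, walking along the surgery arc in a $0$-resolution and turning right leads to an end of the under-strand. So the ladybug matching is the following rule.
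\begin{enumerate}[label=(L),leftmargin=*]
\item\label{L} Two middle circles, one from each path, are matched if they pass through the same end of an under-strand.
\end{enumerate}
The opposite convention would exchange the words ``over'' and ``under'' in what follows.

Give the diagram the checkerboard coloring in which the unbounded region is white. Call an edge, or a basepoint on it, \emph{positive} if the region on its left is black. The sign changes when a basepoint slides through a crossing. Any basepoint can be made positive by adding a kink and sliding the basepoint into it. Define $\X(K,\pp)$ by applying $\sigma$ to $|\FKh(K,\pp)|$ at each negative basepoint.

Let $Q$ be a disk whose boundary is transverse to $K$. Gluing in the rest of the diagram, realizing, and applying $\sigma$ gives a colimit-preserving functor from $\hT(Q)$ to modules over the basepoints outside $Q$. It commutes with weight shifts. So equivalences in $\hT(Q)$ give equivalences that are linear over all the outside basepoints.

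\begin{lemma}\label{lem:reid}
A Reidemeister move in a disk that contains no basepoints does not change the equivalence class of $\X(K,\pp)$.
\end{lemma}

\begin{proof}
The proof of~\cite[Theorem~1]{LLS17} realizes such a move by face inclusions, inclusions of subfunctors and projections to quotient functors, each a quasi-isomorphism. These are specified by conditions on the resolution inside the disk and on the labels of circles contained in the disk. See~\cite[Propositions~6.2--6.4]{LS14}, and~\cite[Section~3.5]{LLS23} for the local formulation. Dots outside the disk preserve all such conditions. The last step erases small circles with fixed labels, which also commutes with those dots. The signs of the basepoints do not change.
\end{proof}

\begin{lemma}\label{lem:adjacent}
If $q$ lies on the same edge as $p_i$, then $\X(K,\pp\cup q)$ is the restriction of $\X(K,\pp)$ along the multiplication map $\HH\wedge\HH\to\HH$ in the $i$th variable.
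\end{lemma}

\begin{proof}
Basepoints on one edge can be reordered, since sums made of dotted strips are simple. So take a disk that meets $K$ in an arc containing just $p_i$ and $q$. The endomorphism ring of this arc in $\hT(Q)$ is $\HH$. Both modules come from $(\HH\wedge\HH,\HH)$-bimodules concentrated in two weights, and these have the same homology. Apply~\ref{M:two}.
\end{proof}

\section{A single crossing}\label{sec:crossing}

Let $Q$ be a disk around a crossing whose strands have ends $a,c$ and $b,d$. Either strand may be the one called $ac$. Let $A$ be the $1$-resolution and $B$ the $0$-resolution. Choose the labels so that $A$ joins $a$ to $b$ and $c$ to $d$. Then $B$ joins $a$ to $d$ and $b$ to $c$.

Write $x_e$ for a dot near the end $e$, and write $S\colon A\to B$ and $S'\colon B\to A$ for the saddles. With the shifts from the cube of resolutions, $S$ has weight $0$ and $S'$ has weight $1$. The mapping spectra have the following bases:
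\[
\End(A),\ \End(B)\colon\ 1,\,x_a,\,x_c,\,x_ax_c;\qquad
\Hom(A,B)\colon\ S,\,xS;\qquad
\Hom(B,A)\colon\ S',\,xS'.
\]
There are unique isomorphisms of simple sums
\[
\rho_A\colon S'S\cong x_a+x_c,\qquad\rho_B\colon SS'\cong x_a+x_c.
\]
The surface $SS'S$ is a punctured torus, and its evaluation has two elements. Each of the isomorphisms $S\rho_A$ and $\rho_BS$ labels these two elements by $a$ and $c$.

\begin{lemma}\label{lem:labels}
The two labelings agree if $ac$ is the under-strand. They disagree if it is the over-strand.
\end{lemma}

\begin{proof}
Suppose that $ac$ is the under-strand. Close up $Q$ using a second crossing, whose saddle $T$ forms a ladybug square with $S$. Start from the single undotted circle. After either $S$ or $T$ there are two circles, one through $a$ and one through $c$. For $e\in\{a,c\}$, let $s_e$ be the outcome of $S$ with the dot on the circle through $e$, and define $t_e$ likewise for $T$.

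By~\ref{L}, the isomorphism $TS'S\cong S'TS\cong S'ST$ takes the element passing through $s_a$ to the element passing through $t_a$. Since $x_at_a$ is empty, $\rho_A$ labels the latter by $c$. The isomorphism $\rho_A$ commutes with $T$, which is supported in a disjoint ball. So $\rho_A$ labels the element of $S'S$ through $s_a$ by $c$. Hence $S\rho_A$ labels the element of $SS'S$ through $s_a$ by $c$. So does $\rho_BS$, because $x_as_a$ is empty. The labelings therefore agree.

Now pass to the other strand. On $A$ we have $x_a\cong x_b$ and $x_c\cong x_d$. On $B$ we have $x_a\cong x_d$ and $x_c\cong x_b$. So the two labelings by $b$ and $d$ disagree.
\end{proof}

Let $C\in\hT(Q)$ be the cofiber of $S$. Write $C^e$ for $C$ with the $\HH$-action given by $x_e$, and use the same notation for $A$ and $B$.

\begin{proposition}\label{prop:crossing}
\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=*]
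\item The modules $C^a$ and $\sigma C^c$ become equivalent after restriction along the map $\Sph[u]\to\HH$ that sends $u$ to $x$.
\item If $ac$ is the under-strand, then $C^a\simeq\sigma C^c$ as $\HH$-modules.
\item If $ac$ is the over-strand, then the reduction of $\sigma C^c$ is equivalent to the reduction of $C^a$ with $\xi$ replaced by $\xi+\eta x_b\xi^2$. Moreover, $\eta x_b\xi^2=\eta x_d\xi^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: endomorphisms.} The homology of $E=\End(C)$ is computed by the complex
\[
H_0\Hom(B,A)\longrightarrow H_0\End(A)\oplus H_0\End(B)\longrightarrow H_0\Hom(A,B),
\]
in degrees $1,0,-1$. In weights $0$, $1$ and $2$ the ranks are $(0,2,1)$, $(1,4,1)$ and $(1,2,0)$. The second map is onto. The first sends $S'$ to $x_a+x_c=x_b+x_d$, and $xS'$ to $(x_ax_c,x_ax_c)$. Hence
\[
H_*E=\Z[x_a,x_b]/(x_a^2,x_b^2),\qquad x_c=-x_a,\quad x_d=-x_b,
\]
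all in degree zero. So the dots at $a$ and $b$ give an equivalence of rings $\HH\wedge\HH\simeq E$. In particular $x_a=-x_c$ in $\pi_0E$. An $\Sph[u]$-module is just an object with an endomorphism of weight one, so this proves (a).

\emph{Step 2: there are two possibilities.} The object $C$ is compact, so its shifts generate a copy of the category of right $E$-modules. The modules $C^a$ and $\sigma C^c$ correspond to two left $\HH$-actions on $E$ that agree on homology. Both reductions therefore have homology $H_*E/(x_a)$. By~\ref{M:two}, both are equivalent to the $E$-module $\Sph\wedge\HH$.

The endomorphism ring of that module is $\DD\wedge\HH$. It is generated by $x_b$ and by the operator $\xi$ of $C^a$. In weight $1$, its $\pi_0$ is $\Z\,x_b$, so $x_d=-x_b$ there. In weight $-1$, its $\pi_{-1}$ is
\[
\Z\,\xi\ \oplus\ \Z/2\cdot\eta x_b\xi^2.
\]
The operator of $\sigma C^c$ lies in this group. After smashing with $H\Z$, the two bimodules are discrete and isomorphic, and the only automorphisms of the reduction are $\pm1$. So the coefficient of $\xi$ is $1$, and the operator is $\xi+\epsilon\,\eta x_b\xi^2$ for some $\epsilon\in\F_2$. By Lemma~\ref{lem:koszul}, if $\epsilon=0$ then $C^a\simeq\sigma C^c$. It remains to show that such an equivalence exists exactly for the under-strand.

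\emph{Step 3: an obstruction.} Consider the $\HH$-linear maps
\[
C^a\{1\}\xrightarrow{\ \Delta\ }\HH\wedge C\xrightarrow{\ \mu\ }C^c,\qquad
\Delta=x\otimes\Id+1\otimes x_a,
\]
both of which are defined already in $\T(Q)$. Their composite $f=x_a+x_c$ is a class in $\pi_0G$, where $G=\Hom_\HH(C^a,C^c)_1$.

If $f=0$, then $\Delta$ lifts to a module map $C^a\to\sigma C^c$. By~\ref{M:sigma}, this is the identity on underlying objects, so it is an equivalence. Conversely, an equivalence $e\colon C^a\to\sigma C^c$ is $\pm1$ on underlying objects, since $\pi_0E_0=\Z$. By~\ref{M:coinduced}, $\iota e=\pm\Delta$, and so $f=\pm\mu\iota e=0$. Thus $C^a\simeq\sigma C^c$ if and only if $f=0$.

\emph{Step 4: computing $f$.} The saddle $S'\colon B^a\{1\}\to A^c$ is linear, since $x_cS'\cong S'x_a$. So there are linear maps of arrows, the second of weight one,
\[
\bigl(A^a\xrightarrow{S}B^a\bigr)\xrightarrow{\ (S,\Id)\ }\bigl(B^a\xrightarrow{\Id}B^a\bigr)\xrightarrow{\ (S',SS')\ }\bigl(A^c\xrightarrow{S}B^c\bigr).
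\]
Their composite $g$ is zero in $\pi_0G$, because the middle cofiber vanishes.

The isomorphisms $\rho_A$ and $\rho_B$ identify the two components of $g$ with those of $f$. They respect the linear structures, since composing with one more dot gives simple sums. It remains to compare the $2$-morphisms that fill the squares defining $f$ and $g$. By Lemma~\ref{lem:labels}, these agree for the under-strand. Then $f=0$, which proves (b). For the over-strand, they differ by the transposition of $xS+xS$.

For $M,M'\in\{A,B,C\}$, the spectrum $\Hom(M,M')$ vanishes in weights above $2$. By the bar resolution, $G_{MM'}=\Hom_\HH(M^a,(M')^c)_1$ is therefore the fiber of
\begin{equation}\label{eq:fiber}
\Hom(M,M')_1\longrightarrow\Hom(M,M')_2,\qquad h\longmapsto x_ch-hx_a.
\end{equation}
In particular $G_{AB}\simeq\Sph$, generated by $xS$. Let $\gamma\in\pi_{-1}G$ be the class of the natural map $\Sigma^{-1}G_{AB}\to G$. The transposition represents $\eta\in\pi_1G_{AB}$. So for the over-strand, $f=f-g=\eta\gamma$.

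For $M=M'=C$, the map~\eqref{eq:fiber} sends $x_a$ to $0$ and $x_b$ to $-2x_ax_b$. Hence
\[
G\simeq\Sph\vee\Sigma^{-1}(\Sph/2).
\]
The cofiber of $\gamma$ is built from $G_{AA}$, $G_{BB}$ and $\Sigma G_{BA}$. The first two are connective, because~\eqref{eq:fiber} is onto on $\pi_0$ in those cases. The third is connective because $G_{BA}$ is a fiber of connective spectra. So $\gamma$ generates $\pi_{-1}G=\Z/2$. Since $\eta$ is nonzero on the bottom cell of $\Sph/2$, we get $f\ne0$. Hence $\epsilon=1$, which proves (c).
\end{proof}

\section{Invariance}\label{sec:invariance}

Let $L=L_1\cup\dots\cup L_\ell$ be an oriented link with basepoints $p_1,\dots,p_m$. A generic isotopy of the pointed link is a sequence of planar isotopies, Reidemeister moves away from the basepoints, and slides of a basepoint through a crossing. We also allow two basepoints on an edge to exchange places.

\begin{definition}
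The \emph{matrix} of an isotopy is $\nu\in\F_2^{m\times\ell}$, defined as follows. If $p_i\notin L_j$, then $\nu_{ij}$ is the parity of the number of times that $p_i$ slides over a strand of $L_j$. If $p_i\in L_j$, then $\nu_{ij}=0$. The matrix, or the isotopy, is \emph{balanced} if for each $j$ the entries $\nu_{ij}$ with $p_i\notin L_j$ are all equal.
\end{definition}

Choose an auxiliary point $q_j$ on each component $L_j$. Start with $\X(K,\pp\cup\mathbf q)$, reduce at every $p_i$, and restrict along $\Sph[u_j]\to\HH$ at every $q_j$. Call the resulting $\DD^{\wedge m}\wedge R$-module $N(K,\pp)$. Forgetting the action of $R$ gives the reduction of $\X(K,\pp)$.

By Proposition~\ref{prop:crossing}(a) and Lemma~\ref{lem:adjacent}, the equivalence class of $N(K,\pp)$ does not depend on the positions of the $q_j$. Each $u_j^2$ acts as a null endomorphism, because the action of $u_j$ factors through the commutative ring $\HH$. So Lemma~\ref{lem:twist} applies.

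\begin{proposition}\label{prop:formula}
If an isotopy from $(K,\pp)$ to $(K',\pp')$ has matrix $\nu$, then
\[
N(K',\pp')\simeq\Theta_\nu N(K,\pp).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:twist} it suffices to treat a single move, in one of its two directions. For a Reidemeister move, first move the $q_j$ out of the way and then apply Lemma~\ref{lem:reid}. Exchanges are covered by Lemma~\ref{lem:adjacent}.

Suppose that $p_i$ slides from the positive end $a$ of a strand to its negative end $c$. The modules before and after are obtained by gluing $C^a$ and $\sigma C^c$ into the rest of the diagram. If this strand is the under-strand, apply Proposition~\ref{prop:crossing}(b).

Otherwise, let $L_j$ contain the under-strand. Put $q_j$ just outside the crossing disk, at whichever of the ends $b$ and $d$ is positive. By Lemma~\ref{lem:adjacent}, the dot at that end acts as $u_j$. So Proposition~\ref{prop:crossing}(c) replaces $\xi_i$ by $\xi_i+\eta u_j\xi_i^2$. This is the claim if $p_i\notin L_j$.

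If $p_i\in L_j$, compute $N(K,\pp)$ instead with $q_j$ next to $p_i$. By Lemma~\ref{lem:adjacent}, $u_j$ then acts on the reduction at $p_i$ through $\Sph[u_j]\to\HH\to\Sph$. So it is null as an endomorphism over $R$ and the other copies of $\DD$. The replacement therefore does not change the homotopy class of $\xi_i$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(K,\pp)$ and $(K',\pp')$ be diagrams of isotopic oriented links with $\ell$ components and $m$ basepoints.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If some isotopy between them is balanced, then $\X(K,\pp)\simeq\X(K',\pp')$ as $\HH^{\wedge m}$-modules. If in addition all basepoints are positive, then the dotted functors $\FKh(K,\pp)$ and $\FKh(K',\pp')$ are stably equivalent.
\item Suppose that $\ell\ge2$ and that there is one basepoint on each component. The diagrams of the link with positive basepoints give at most $2^{\ell(\ell-2)}$ stable equivalence classes of dotted functors.
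\item If every component has a basepoint, then $\X(K',\pp')\simeq\phi^*\X(K,\pp)$ for some automorphism $\phi$ of the graded associative ring spectrum $\HH^{\wedge m}$ that is the identity on homology.
\item If $\Lambda$ is a ring spectrum with $\eta\in2\pi_1\Lambda$, then $\Lambda\wedge\X(K,\pp)\simeq\Lambda\wedge\X(K',\pp')$ as $\Lambda\wedge\HH^{\wedge m}$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $j$. Isotope the diagram so that it is the closure of a tangle with two ends, with the closing arc on $L_j$ and all basepoints in the tangle. Move the closing arc under the whole tangle, and then back over it. This is the sweep-around move of~\cite{MWW22}. Then undo the first isotopy. We get an isotopy from $(K,\pp)$ to itself. Its matrix has $\nu_{ij}=1$ for every $p_i\notin L_j$, and no other nonzero entries.

These matrices span the balanced ones. By Proposition~\ref{prop:formula} and Lemma~\ref{lem:twist}, the class of $\Theta_\nu N(K,\pp)$ therefore depends only on $\nu$ modulo balanced matrices. Part (a) now follows from Lemma~\ref{lem:koszul} and Proposition~\ref{prop:descent}. So does (b), since in that case the matrices form a space of dimension $\ell(\ell-1)$ and the balanced ones a subspace of dimension $\ell$. Part (d) follows from Proposition~\ref{prop:formula} and Lemmas~\ref{lem:twist} and~\ref{lem:koszul}.

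For (c), put each $q_j$ next to a basepoint. By Lemma~\ref{lem:adjacent}, $N(K,\pp)$ is then obtained from $\X(K,\pp)$ by restricting along a multiplication map $\HH^{\wedge m}\wedge R\to\HH^{\wedge m}$ and reducing. Follow this by $\Theta_\nu$, forget $R$, and apply the right adjoint of reduction. The composite takes $\X(K,\pp)$ to $\X(K',\pp')$. It preserves colimits and weight shifts, so it is given by a bimodule $V$, whose underlying spectrum is finite.

After smashing with $H\Z$, the substitution~\eqref{eq:twist} is the identity. So $H_*V$ is the diagonal bimodule. Hence $V$ is free of rank one as a right module, and its left action is the required automorphism $\phi$.
\end{proof}

For $m=0$, part (a) is the unreduced statement of~\cite[Theorem~1]{LLS17}. The reduced functor realizes $\Sph\wedge_\HH\X(K,p)$, so the reduced statement follows from the case $m=1$ and Proposition~\ref{prop:descent}. Part (d) applies, for example, to $H\Z$, $\mathit{KU}$, $\mathit{MU}$ and $\Sph[\frac12]$. We also get invariants with no ambiguity over the sphere itself.

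\begin{corollary}\label{cor:invariants}
Choose one basepoint on each component. The following are invariants of oriented links with ordered components:
\begin{enumerate}[leftmargin=*]
\item $\X(K,\pp)$ as a module over $\Sph[u_1,\dots,u_\ell]$;
\item the graded spectrum $\Sph\wedge_{\HH^{\wedge\ell}}\X(K,\pp)$;
\item the $\HH$-module $\HH\wedge_{\HH^{\wedge\ell}}\X(K,\pp)$, formed using the multiplication map.
\end{enumerate}
\end{corollary}

\begin{proof}
The first is Proposition~\ref{prop:formula} with $m=0$. By~\ref{M:two}, the module $\Sph$ and the $(\HH,\HH^{\wedge\ell})$-bimodule $\HH$ are unchanged by an automorphism that is the identity on homology. So the other two follow from Theorem~\ref{thm:main}(c).
\end{proof}

\section{Examples}\label{sec:examples}

Call an $\HH\wedge\HH$-module \emph{diagonal} if it is a shift of a free module of rank one over each of the two factors. The unknot with two basepoints gives a diagonal module.

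\begin{example}\label{ex:hopf}
Take the two-crossing diagram of the Hopf link, with a basepoint on each component. The two middle resolutions are single circles. So the two paths around the square are the same merge followed by the same split, and their composites are simple.

For a square whose two paths are both $X\xrightarrow{\alpha}Y\xrightarrow{\beta}Z$, the pushout $Y\amalg_XY$ is $Y\vee\cofib(\alpha)$. The map from it to $Z$ is the fold map followed by $\beta$. So the total cofiber is $\cofib(\beta)\vee\Sigma\cofib(\alpha)$.

In our case the homology groups of these summands are the cokernel of the comultiplication and the kernel of the multiplication of $\Z[x]/(x^2)$. Each has rank two, and each dot takes its lower generator to plus or minus its upper one. So the module of the Hopf link is a wedge $J\vee J'$ of two diagonal modules, in homological degrees that differ by two. The basepoints lie on the same circle in exactly one of the two extreme resolutions. Hence $x_1=x_2$ on the homology of one summand, and $x_1=-x_2$ on that of the other.
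\end{example}

\begin{theorem}\label{thm:sharp}
Fix $\ell$, $m$, and the component that carries each basepoint. Let $\nu$ be an unbalanced matrix. Then there are diagrams $(K,\pp)$ and $(K',\pp')$ with positive basepoints, related by an isotopy with matrix $\nu$, such that
\[
\Lambda\wedge\X(K,\pp)\not\simeq\Lambda\wedge\X(K',\pp')
\]
as $\Lambda\wedge\HH^{\wedge m}$-modules for every ring spectrum $\Lambda$ with $\eta\notin2\pi_1\Lambda$. In particular, the two dotted Khovanov functors are not stably equivalent.
\end{theorem}

\begin{proof}
Choose $i$, $k$ and $j$ with $p_i,p_k\notin L_j$ and $\nu_{ij}\ne\nu_{kj}$. If $p_i$ and $p_k$ lie on different components, let those components form a Hopf link. If they lie on the same component, let it be an unknot. Let $K$ be the split union of this link with round circles for the other components.

Obtain $K'$ by pushing a finger of $L_s$ under $p_r$ whenever $\nu_{rs}=1$. Adding kinks makes all basepoints of both diagrams positive, and by Theorem~\ref{thm:main}(a) it does not change the modules. It suffices to distinguish the modules after forgetting all basepoints except $p_i$ and $p_k$.

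Let $J$ be a diagonal module. Its reduction at $p_k$ is a single sphere. So its reduction $\wt J$ at both points is a shift of
\[
\Sph\wedge_\HH\Sph\simeq\bigvee_{r\ge0}\Sigma^r\Sph\{r\}.
\]
Writing $e_r$ for the $r$th sphere, we have $\xi_ie_r=\pm e_{r-1}$ for $r\ge1$, and $\xi_ie_0=0$. By symmetry the same holds for $\xi_k$.

By Example~\ref{ex:hopf}, $N=N(K,(p_i,p_k))$ is a wedge of one or two modules $\wt J$, smashed with a shift of $\HH$ for each round circle. So $\pi_*(\Lambda\wedge N)$ is free over $\pi_*\Lambda$. It has a basis consisting of the $e_r$ times the square-free monomials in the variables $u_s$ of the round circles. On this group, $\xi_i\equiv\xi_k$ modulo $2$.

By Proposition~\ref{prop:formula}, the module for $K'$ is $\Theta_\nu N$. There,
\[
(\xi_i-\xi_k)\,e_2\equiv\eta\sum_s(\nu_{is}+\nu_{ks})\,u_se_0\pmod 2.
\]
The coefficient of $u_je_0$ is $\eta$, which is not divisible by $2$. So $\xi_i\not\equiv\xi_k$ modulo $2$ for $K'$, and the two modules are not equivalent. For the last claim, take $\Lambda=\Sph$ and use Proposition~\ref{prop:descent}.
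\end{proof}

With one basepoint on each component, invariance therefore holds for all links with at most two components. It fails for the split union of a Hopf link and an unknot.

\begin{example}\label{ex:trees}
Consider the two connected sums of three positive Hopf links, in which the four components are linked along a path or along a star. The splitting in Example~\ref{ex:hopf} is local to the clasp. So each module is a wedge of eight summands, one for each choice of $J$ or $J'$ on each edge of the tree. Every summand is free of rank one over each basepoint, and its shift depends only on the number of copies of $J'$. Hence the two links have the same unreduced spectrum and the same reduced spectra. By Proposition~\ref{prop:descent}, the corresponding functors of~\cite{LLS17} are stably equivalent.

Now compare the three summands that have one copy of $J'$ with the summand that has none. In each of the three, the relative signs of the $x_i$ are reversed across one edge of the tree. For the star, this always separates one basepoint from the other three. For the path, the middle edge separates two from two. So the modules differ already on homology, for every ordering of the components. Hence no diagrams of these two links have stably equivalent dotted functors.
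\end{example}

\section{Some questions}

Theorem~\ref{thm:sharp} uses a different link for each unbalanced matrix, so it does not show that the bound in Theorem~\ref{thm:main}(b) is attained. For a given link there can be further coincidences. For instance, sliding $p_i$ once around its component changes the $i$th row of $\nu$ by the linking numbers of that component.

\begin{question}
For each $\ell\ge3$, is there an $\ell$-component link whose diagrams give exactly $2^{\ell(\ell-2)}$ classes of dotted functors?
\end{question}

Willis defined Khovanov homology for links in connected sums of $S^1\times S^2$, and suggested that it should have a stable homotopy refinement for knotifications of links in $S^3$~\cite{Wil18}. The third invariant in Corollary~\ref{cor:invariants} identifies the actions of all the components, so it is a natural candidate.

\begin{question}
Is the cohomology of $\HH\wedge_{\HH^{\wedge\ell}}\X(K,\pp)$, up to grading conventions, the Khovanov homology of the knotification?
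\end{question}

Finally, a basepoint can be regarded as a hole in the diagram that meets two ends of strands.

\begin{question}
What replaces formula~\eqref{eq:twist} for a hole that meets more than two ends? Does it account for all the failures of invariance in $S^1\times S^2$ of the kind found in~\cite{SW24}?
\end{question}

\end{document}
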